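\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ccC}{\mathscr{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title[A short proof of cutoff for $\nabla\varphi$ interfaces]{A short proof of cutoff for the Gibbs sampler of $\nabla\varphi$ interfaces with convex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

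\begin{abstract}
Caputo, Labb\'e and Lacoin proved that the Gibbs sampler of a one-dimensional $\nabla\varphi$ interface with convex potential has spectral gap $\gap_N=1-\cos(\pi/N)$ and exhibits cutoff at time $\frac{\log N}{2\gap_N}$. We give a short proof of both results under the same hypotheses. Under the quantile coupling, the difference of two interfaces evolves by random averaging, and we show that the weights have variance at most $1/12$ for every potential. This yields a contraction in mean square at the sharp rate, which a change of measure turns into a bound in total variation. The proof also shows that the cutoff window is $O(N^2\log\log N)$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Model and result}
An interface of length $N\ge2$ is a point of
$$\Omega_N:=\{(x_0,\dots,x_N)\in\R^{N+1}:\ x_0=x_N=0\}.$$
As in \cite{CLL22}, let $\ccC$ be the class of potentials $V:\R\to\R$ such that
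\begin{itemize}
\item[(i)] $V$ is convex;
\item[(ii)] $|V(u)|\le C(1+|u|)^K$ for some $C>0$, $K\ge1$ and all $u$;
\item[(iii)] $V$ is not affine, that is, the slopes $V'_\pm:=\lim_{u\to\pm\infty}V(u)/u$ satisfy $V'_-<V'_+$.
\end{itemize}
Given $V\in\ccC$, the equilibrium measure $\pi_N$ is the probability measure on $\Omega_N$ with density proportional to $\exp(-\sum_{k=1}^NV(x_k-x_{k-1}))$. Under $\pi_N$, the conditional density of $x_k$ given the other heights is $\rho_{x_{k-1},x_{k+1}}$, where
$$\rho_{b,c}(u):=\frac{e^{-V(u-b)-V(c-u)}}{\int e^{-V(s-b)-V(c-s)}\dd s}.$$
The Gibbs sampler redraws each of $x_1,\dots,x_{N-1}$ from this density at rate one. Its generator
$$\cL f(x):=\sum_{k=1}^{N-1}\int\big[f(x_0,\dots,x_{k-1},u,x_{k+1},\dots,x_N)-f(x)\big]\rho_{x_{k-1},x_{k+1}}(u)\dd u$$
is bounded and self-adjoint on $L^2(\pi_N)$. The spectral gap $\gap_N$ is the infimum of $\pi_N(-f\cL f)/\pi_N(f^2)$ over all nonzero $f\in L^2(\pi_N)$ of mean zero.

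\begin{theorem}\label{th:gap}
Let $V\in\ccC$ and $N\ge2$. Then $\gap_N=1-\cos(\pi/N)$, and the function $f_N(x):=\sum_{k=1}^{N-1}\sin(k\pi/N)\,x_k$ satisfies $\cL f_N=-\gap_Nf_N$.
\end{theorem}

Write $P^x_t$, or $P^\mu_t$, for the law at time $t$ of the chain started from a point $x$, or from a distribution $\mu$. With $\|\mu-\nu\|_{TV}:=\sup_A|\mu(A)-\nu(A)|$, set
$$d_N(t):=\sup_{x\in\Omega_N:\,|x|_\infty\le N}\|P^x_t-\pi_N\|_{TV},\qquad T_N(\epsilon):=\inf\{t\ge0:\ d_N(t)<\epsilon\}.$$

\begin{theorem}\label{th:main}
Let $V\in\ccC$ and $\epsilon\in(0,1)$. There is a constant $C=C(V,\epsilon)$ such that, for all large $N$,
$$\frac{\log N-C}{2\gap_N}\le T_N(\epsilon)\le\frac{\log N+C\log\log N}{2\gap_N}.$$
In particular, $T_N(\epsilon)\sim\frac{\log N}{2\gap_N}$ as $N\to\infty$.
\end{theorem}

Both theorems are due to Caputo, Labb\'e and Lacoin \cite{CLL22}, except that their upper bound has $o(\log N)$ in place of $C\log\log N$. Our purpose is to give a simpler proof. It quotes only textbook facts: the local limit theorem, the spectral theorem, and basic properties of relative entropy.

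\subsection{Related works}
The difficult part of Theorem \ref{th:main} is the upper bound, which \cite{CLL22} obtains in three stages. The first is a mixing estimate of the right order, which has to hold uniformly in the tilt of the interface. The second treats a maximal initial condition, using that estimate, FKG inequalities and the censoring inequality of \cite{PW13}, along the lines of \cite{Lac16}. The third couples an arbitrary initial condition with the maximal one, and follows the area between the two interfaces through a sequence of scales. The last two stages each import a proposition from \cite{CLL20}. A related coupling scheme was used for the two-dimensional free field in \cite{GG23}. We are not aware of another proof of Theorem \ref{th:main}.

None of these three stages appears below. From \cite{CLL22} we keep the quantile coupling, the eigenfunction $f_N$, and the use of the local limit theorem at equilibrium. As there, the lower bound follows Wilson's method \cite{Wil04}. The passage from a contraction estimate to the spectral gap is a classical argument, see \cite{Che98,HSV14}.

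Our plan for the upper bound is to contract in Wasserstein distance and then regularize. Chafa\"i and Fathi \cite{CF25} used this plan for diffusions whose curvature equals their spectral gap, and regularization is also central to the cutoff criteria of \cite{PS25,Ped26}. We regularize through the coupling by change of measure of Arnaudon, Thalmaier and Wang \cite{ATW06}. More precisely, the steered process of Section \ref{sec:upper} is a single-site version of the shifted process of Altschuler and Chewi \cite{AC23}. Their theorem assumes a one-step entropy bound, which fails here because an update leaves all but one coordinate unchanged, so we give the argument in full. Entropy decay for log-concave Gibbs samplers is proved by another method in \cite{ALZ24}, under a smoothness assumption that excludes $V(u)=|u|$.

The ingredients which appear to be new are the quantile bound of Lemma \ref{lem:quantile} and the contraction that we deduce from it, Proposition \ref{prop:contraction}. The lemma sharpens Efron's monotonicity theorem \cite{Efr65} for two identically distributed variables; see \cite{SW17} for other quantitative versions. Its proof refines the known fact that a log-concave density is a concave function of the quantile level \cite{Bob96}.

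\subsection{Overview}
Section \ref{sec:tools} shows that, for two coupled interfaces, the mean square distance decays essentially like $e^{-2\gap_Nt}$, and that the first Fourier mode of the difference is concentrated. Theorem \ref{th:gap} is proved in Section \ref{sec:gap}. The concentration gives the lower bound of Theorem \ref{th:main} in Section \ref{sec:lower}. The decay brings the Euclidean distance from $N^{3/2}$ to slightly below $N$ at about the cutoff time. Section \ref{sec:upper} shows that a further time $2N^2$ is then enough to mix.

\section{Main tools}\label{sec:tools}

Throughout, $C$ denotes a constant that depends only on $V$ and may change from line to line, and ``$N$ large'' means larger than such a constant. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean scalar product and norm, and $(\nabla x)_k:=x_k-x_{k-1}$ for $1\le k\le N$. Let $(\Delta x)_k:=x_{k-1}+x_{k+1}-2x_k$ be the Dirichlet Laplacian on $\Omega_N$, so that $\langle x,-\Delta x\rangle=|\nabla x|^2$. The eigenvalues of $-\frac12\Delta$ are $1-\cos(j\pi/N)$, $1\le j<N$. The smallest one and its unit eigenvector are
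$$\lambda:=1-\cos(\pi/N),\qquad \varphi_k:=\sqrt{2/N}\,\sin(k\pi/N).$$

\subsection{Equilibrium estimates}
Adding an affine function to $V$ changes neither $\pi_N$ nor $\rho_{b,c}$. The function $\theta\mapsto\int e^{\theta u-V(u)}\dd u$ is finite and smooth on $(V'_-,V'_+)$. It diverges at both ends (at a finite end, because $V(u)\le V(0)+V'_\pm u$ for $\pm u\ge0$), so it has a critical point. We may therefore assume that $e^{-V}$ is a probability density with mean zero. Then $V'_-<0<V'_+$, and (i) and (ii) give, for some $\alpha>0$,
\begin{equation}\label{eq:V}
V(u)\ge\alpha|u|-C,\qquad |V'(u)|\le C(1+|u|)^K,
\end{equation}
where $V'$ is the right derivative. In particular $\pi_N$ and $\rho_{b,c}$ have moments of all orders.

\begin{lemma}\label{lem:eq}
For $N$ large and all $u\ge0$,
$$\pi_N(|x|^2)\le CN^2,\qquad \pi_N(|\nabla x|_\infty>u)\le CNe^{-\alpha u}.$$
\end{lemma}

\begin{proof}
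Let $q_n$ be the $n$-fold convolution of $e^{-V}$, which is a bounded centered density with finite variance $\sigma^2$. By the local limit theorem \cite[Chapter VII]{Pet75}, $\sigma\sqrt n\,q_n(\sigma\sqrt n\,z)$ converges uniformly in $z$ to the standard Gaussian density. Under $\pi_N$, each increment $\eta_k:=(\nabla x)_k$ thus has density
$$e^{-V(u)}\,\frac{q_{N-1}(-u)}{q_N(0)}\le Ce^{-\alpha|u|},$$
and the second bound follows by a union bound. The increments are exchangeable and sum to zero, so $\pi_N(\eta_i\eta_j)\le0$ for $i\ne j$. Hence $\pi_N(x_k^2)\le k\,\pi_N(\eta_1^2)\le CN$.
\end{proof}

\subsection{Two estimates for the resampling probability}
Let $F_{b,c}$ be the distribution function of $\rho_{b,c}$, and let $\Phi_p(b,c):=F_{b,c}^{-1}(p)$ be its quantile of level $p\in(0,1)$. Our first lemma says that when the two neighbors move, a quantile moves by an average of their displacements, with weights that are not too unbalanced.

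\begin{lemma}\label{lem:quantile}
For all $b,c,b',c'\in\R$ and $p\in(0,1)$,
\begin{equation}\label{eq:average}
\Phi_p(b',c')-\Phi_p(b,c)=a(p)\,(b'-b)+(1-a(p))\,(c'-c),
\end{equation}
where the weight $a$, which also depends on $b,c,b',c'$, satisfies
$$a(p)+a(1-p)=1\qquad\text{and}\qquad|a(p)-\tfrac12|\le|p-\tfrac12|.$$
In particular, if $U$ is uniform on $(0,1)$, then $a(U)$ takes values in $[0,1]$ and has mean $1/2$ and variance at most $1/12$.
\end{lemma}

The second lemma bounds the cost of moving the neighbors, measured by the relative entropy $H(\mu\,|\,\nu):=\int\log\frac{\mathrm d\mu}{\mathrm d\nu}\dd\mu$.

\begin{lemma}\label{lem:entropy}
If $R\ge1$ and $|c-b|,\,|b'-b|,\,|c'-c|\le R$, then
$$H(\rho_{b',c'}\,|\,\rho_{b,c})\le CR^{2K}\big[(b'-b)^2+(c'-c)^2\big].$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:quantile}]
Since $V'$ is continuous outside a countable set, \eqref{eq:V} and dominated convergence show that $F_{b,c}(u)$ is $C^1$ in $(b,c,u)$. As $\rho_{b,c}>0$, the function $\Phi_p$ is $C^1$ too. The density $\rho=\rho_{b,c}$ is log-concave and symmetric about $(b+c)/2$, so it is maximal at its median. This symmetry and translation invariance give
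$$\Phi_p(b,c)+\Phi_{1-p}(b,c)=b+c,\qquad\Phi_p(b+h,c+h)=\Phi_p(b,c)+h,$$
and therefore
\begin{equation}\label{eq:sym}
\partial_b\Phi_p+\partial_b\Phi_{1-p}=1,\qquad\partial_b\Phi_p+\partial_c\Phi_p=1.
\end{equation}

Let $m:=\int V'(s-b)\rho(s)\dd s$. Differentiating the identity $F_{b,c}(\Phi_p)=p$ in $b$, we get
$$A(p):=\rho(\Phi_p)\,\partial_b\Phi_p=\int_{-\infty}^{\Phi_p}\big[m-V'(s-b)\big]\rho(s)\dd s=\int_0^p\big[m-V'(\Phi_q-b)\big]\dd q.$$
The last integrand is nonincreasing in $q$ and has integral zero over $(0,1)$. Thus $A$ is concave on $[0,1]$ and vanishes at both ends. Moreover $A(1/2)=\frac12\max\rho$ by \eqref{eq:sym}. Hence
$$A(p)\ge2\min(p,1-p)\,A(1/2)\ge\min(p,1-p)\,\rho(\Phi_p),$$
that is, $\partial_b\Phi_p\ge\min(p,1-p)$. The same argument, with the nondecreasing function $s\mapsto-V'(c-s)$ in place of $s\mapsto V'(s-b)$, gives $\partial_c\Phi_p\ge\min(p,1-p)$. The two derivatives sum to one, so $|\partial_b\Phi_p-\frac12|\le|p-\frac12|$. We conclude by taking for $a(p)$ the average of $\partial_b\Phi_p$ over the segment from $(b,c)$ to $(b',c')$.
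\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:entropy}]
By translation we may take $b=0$. Write $\rho=\rho_{b,c}$ and $\tilde\rho=\rho_{b',c'}$. Up to an additive constant, $\log(\tilde\rho/\rho)$ equals
$$h(u):=V(u-b)-V(u-b')+V(c-u)-V(c'-u),$$
and $|h(u)|\le C(R+|u|)^K(|b'-b|+|c'-c|)$ by \eqref{eq:V}. By \eqref{eq:average}, the quantiles of $\rho$ and $\tilde\rho$ are within $2R$ of those of $\rho_{0,0}$. Consequently
$$\int h^2(\rho+\tilde\rho)\le CR^{2K}\big[(b'-b)^2+(c'-c)^2\big].$$
Let $J:=H(\tilde\rho\,|\,\rho)+H(\rho\,|\,\tilde\rho)=\int h\,(\tilde\rho-\rho)$, which is finite. The Cauchy--Schwarz inequality and the elementary bound $\frac{(v-w)^2}{v+w}\le\frac12(v-w)\log\frac vw$ for $v,w>0$ give
$$J^2\le\int h^2(\rho+\tilde\rho)\int\frac{(\tilde\rho-\rho)^2}{\rho+\tilde\rho}\le\frac J2\int h^2(\rho+\tilde\rho),$$
and the lemma follows.
\end{proof}

\subsection{The quantile coupling}\label{sec:coupling}
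Give the sites $1,\dots,N-1$ independent Poisson clocks of rate one, and attach to each ring an independent uniform variable $U$. When site $k$ rings, replace $X_k$ by $\Phi_U(X_{k-1},X_{k+1})$. This constructs the Gibbs sampler $X$.

Let $Y$ be a second copy, driven by the same clocks and uniform variables, and set $\delta:=X-Y$. By Lemma \ref{lem:quantile}, a ring at $k$ replaces $\delta_k$ by
\begin{equation}\label{eq:update}
\delta'_k=a\,\delta_{k-1}+(1-a)\,\delta_{k+1},\qquad a\in[0,1],\quad\bE[a]=\tfrac12,\quad\bE[a(1-a)]\ge\tfrac16,
\end{equation}
where $\bE$ is the average over $U$ with the past frozen. So $\delta$ resembles the random average process of \cite{FF98}, except that the law of the weight depends on the current interfaces.

We write $\cG$ for the generator of the pair $(X,Y)$. By \eqref{eq:update}, $\cG\delta_k=\frac12(\Delta\delta)_k$ and $|\delta|_\infty$ never increases. In particular, for deterministic initial conditions, Dynkin's formula applies to every continuous function of $\delta$.

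\subsection{Contraction in mean square}
The next estimate drives both bounds on the mixing time.

\begin{proposition}\label{prop:contraction}
Let $X(0)$ and $Y(0)$ be deterministic, and set $M_t:=\langle\varphi,\delta(t)\rangle$. Then $\E[M_t]=e^{-\lambda t}M_0$. Moreover, for $N$ large and $0\le t\le\lambda^{-1}\log N$,
$$N\var(M_t)+\E|\delta(t)|^2\le C(1+\lambda t)\,e^{-2\lambda t}\,|\delta(0)|^2.$$
\end{proposition}

\begin{proof}
Set
$$g:=\nabla\delta,\qquad M:=\langle\varphi,\delta\rangle,\qquad S:=|\delta|^2+\tfrac14|g|^2.$$
We have $\cG M=-\lambda M$, which is the first claim. The jump $\delta'_k-\delta_k=-ag_k+(1-a)g_{k+1}$ has mean square at most $\frac12(g_k^2+g_{k+1}^2)$, and $\varphi_k^2\le2/N$. Hence
\begin{equation}\label{eq:GM}
\cG M^2\le-2\lambda M^2+\tfrac2N|g|^2.
\end{equation}

Next, let $s:=\delta_{k+1}-\delta_{k-1}$. A ring at $k$ turns $(g_k,g_{k+1})$ into $((1-a)s,as)$. The three terms of $S$ that it affects then add up to
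$$(\delta'_k)^2+\tfrac14\big[(1-a)^2+a^2\big]s^2=a\,\delta_{k-1}^2+(1-a)\,\delta_{k+1}^2+\big[\tfrac14-\tfrac32a(1-a)\big]s^2.$$
The last term has nonpositive mean by \eqref{eq:update}. Summing over $k$, and using $g_1^2=\delta_1^2$ and $g_N^2=\delta_{N-1}^2$, we find
\begin{equation}\label{eq:GS}
\cG S\le\sum_{k=1}^{N-1}\Big[\frac{\delta_{k-1}^2+\delta_{k+1}^2}2-\delta_k^2-\frac{g_k^2+g_{k+1}^2}4\Big]=-\frac{|g|^2}2-\frac{g_1^2+g_N^2}4\le-\frac{|g|^2}2.
\end{equation}

Finally, let $\lambda':=1-\cos(2\pi/N)$ be the second eigenvalue of $-\frac12\Delta$. Expanding $\delta$ in eigenvectors gives $|g|^2\ge2\lambda'(|\delta|^2-M^2)$. Since $\lambda/\lambda'\to1/4$, for $N$ large we have
\begin{equation}\label{eq:second}
2\lambda(S-M^2)\le\Big(\frac\lambda{\lambda'}+\frac\lambda2\Big)|g|^2\le\frac38|g|^2.
\end{equation}

Now take $\beta:=16/N$ and $\Psi:=M^2+\beta S$. Combining \eqref{eq:GM}, \eqref{eq:GS} and \eqref{eq:second},
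$$\cG\Psi\le-2\lambda M^2-\tfrac38\beta|g|^2\le-2\lambda\big[M^2+\beta(S-M^2)\big]\le-2\lambda(1-\beta)\Psi.$$
Thus $\E[\Psi_t]\le e^{-2\lambda(1-\beta)t}\Psi_0$. Subtracting $\E[M_t]^2=e^{-2\lambda t}M_0^2$, we obtain
$$\var(M_t)+\beta\,\E|\delta(t)|^2\le e^{-2\lambda t}\big[(e^{2\beta\lambda t}-1)M_0^2+\beta e^{2\beta\lambda t}S_0\big].$$
Here $M_0^2\le|\delta(0)|^2$, $S_0\le2|\delta(0)|^2$, and $2\beta\lambda t\le1$ for $N$ large. Dividing by $\beta$ gives the result.
\end{proof}

\begin{remark}
The variance bound in Lemma \ref{lem:quantile} is what produces the sharp constant. Monotonicity of the coupling only says that $a\in[0,1]$. For weights in $\{0,1\}$, as in the voter model, $\E|\delta(t)|^2$ would decay at rate $\lambda$ instead of $2\lambda$.
\end{remark}

\section{The spectral gap}\label{sec:gap}

\begin{proof}[Proof of Theorem \ref{th:gap}]
The density $\rho_{b,c}$ has mean $(b+c)/2$, so $\cL x_k=\frac12(\Delta x)_k$. Since $f_N$ is a multiple of $\langle\varphi,\cdot\rangle$, we get $\cL f_N=-\lambda f_N$, and $\gap_N\le\lambda$.

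For the converse, consider the norm $w(\delta):=\sum_k\varphi_k|\delta_k|$ on $\Omega_N$. By \eqref{eq:update} we have $\bE|\delta'_k|\le\frac12(|\delta_{k-1}|+|\delta_{k+1}|)$, whence $\cG w\le-\lambda w$. If $f$ is bounded and $\ell$-Lipschitz for $w$, it follows that
$$|P^x_t(f)-P^y_t(f)|\le\ell\,e^{-\lambda t}\,w(x-y).$$
Squaring and integrating over independent $x,y\sim\pi_N$ gives $\var_{\pi_N}(e^{t\cL}f)=O(e^{-2\lambda t})$ as $t\to\infty$. By the spectral theorem, the spectral measure of $f-\pi_N(f)$ for $-\cL$ has no mass in $[0,\lambda)$, so $\pi_N(-f\cL f)\ge\lambda\var_{\pi_N}(f)$. Bounded Lipschitz functions are dense in $L^2(\pi_N)$ and $\cL$ is bounded, hence $\gap_N\ge\lambda$.
\end{proof}

\section{Lower bound on the mixing time}\label{sec:lower}

The lower bound in Theorem \ref{th:main} is an immediate consequence of the following estimate.

\begin{proposition}\label{prop:lower}
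For $N$ large and $0\le t\le\lambda^{-1}\log N$, we have $d_N(t)\ge1-Ce^{2\lambda t}/N$.
\end{proposition}

\begin{proof}
Start $X$ from $x_k:=N\sin(k\pi/N)$, start $Y$ from $\pi_N$, and couple them as in Section \ref{sec:coupling}. With $m_t:=e^{-\lambda t}\langle\varphi,x\rangle=e^{-\lambda t}N^{3/2}/\sqrt2$, we can write
$$\langle\varphi,X(t)\rangle-m_t=\big(M_t-e^{-\lambda t}M_0\big)+\langle\varphi,Y(t)\rangle-e^{-\lambda t}\langle\varphi,Y(0)\rangle.$$
Each of the three terms on the right has second moment at most $CN^2$. For the last two this is Lemma \ref{lem:eq}. For the first, apply Proposition \ref{prop:contraction} given $Y(0)$, and use $\E|\delta(0)|^2\le CN^3$ and $(1+\lambda t)e^{-2\lambda t}\le1$. By Chebyshev's inequality, the set $\{\langle\varphi,\cdot\rangle\ge m_t/2\}$ has probability at least $1-CN^2/m_t^2$ under $P^x_t$, and at most $CN^2/m_t^2$ under $\pi_N$.
\end{proof}

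\section{Upper bound on the mixing time}\label{sec:upper}

\subsection{Proof strategy}
It remains to pass from Euclidean distance to total variation.

\begin{proposition}\label{prop:reg}
Let $X(0)\sim\mu$ and $Z(0)\sim\pi_N$ be coupled in any way, and set $W^2:=\E|X(0)-Z(0)|^2$. For $N$ large,
$$\|P^\mu_{2N^2}-\pi_N\|_{TV}\le C(\log N)^{2K+1}\,\frac WN+\frac CN.$$
\end{proposition}

The idea is to steer $Z$ towards $X$. At each update, $Z$ acts as if its neighbors had moved a fraction $\gamma$ of the way to those of $X$. The mean square distance then decays at rate at least $\gamma$, while the entropy spent per unit time is about $\gamma^2|X-Z|^2$. The total cost is therefore about $\gamma W^2$. We take $\gamma$ slightly above $N^{-2}$, so that this cost is small when $W$ is slightly below $N$.

\subsection{Proof of the upper bound in Theorem \ref{th:main}}
Let $|x|_\infty\le N$ and
$$t:=\frac{\log N+(4K+4)\log\log N}{2\lambda}.$$
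Couple the chain $X$ started from $x$ with the stationary chain $Y$ as in Section \ref{sec:coupling}. Lemma \ref{lem:eq} gives $\E|\delta(0)|^2\le CN^3$. By Proposition \ref{prop:contraction}, applied given $Y(0)$,
$$\E|X(t)-Y(t)|^2\le CN^2(\log N)^{-4K-3}.$$
Proposition \ref{prop:reg} with $\mu=P^x_t$ now yields $d_N(t+2N^2)\le C(\log N)^{-1/2}$. Since $2N^2\le\pi^2/\lambda$, this is the claimed bound. \qed

\subsection{Proof of Proposition \ref{prop:reg}}
We may assume that $W\le N$. Set $L:=(\log N)^2$, $t_*:=2N^2$, and
$$\gamma(t):=\begin{cases}L/N^2&\text{if }t\le N^2,\\ 1&\text{if }t>N^2.\end{cases}$$

\noindent\textit{Step 1: steering.}
Let $X$ evolve as in Section \ref{sec:coupling}, with clocks and uniform variables independent of the initial conditions. We drive $Z$ with the same randomness, and now write $\delta:=X-Z$. When site $k$ rings at time $t$, let $b,c$ be the current values of $Z_{k-1},Z_{k+1}$, and replace $Z_k$ by $\Phi_U(b',c')$, where
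$$b':=b+\gamma(t)\,\delta_{k-1},\qquad c':=c+\gamma(t)\,\delta_{k+1}.$$
By Lemma \ref{lem:quantile}, the new value of $\delta_k$ is
\begin{equation}\label{eq:steer}
\delta'_k=(1-\gamma(t))\big[a\,\delta_{k-1}+(1-a)\,\delta_{k+1}\big],\qquad a\in[0,1],\quad\bE[a]=\tfrac12.
\end{equation}
So $|\delta|_\infty$ still never increases, and $\bE[(\delta'_k)^2]\le\frac12(1-\gamma(t))(\delta_{k-1}^2+\delta_{k+1}^2)$. Summing over $k$, the drift of $|\delta|^2$ is at most $-\gamma(t)|\delta|^2$. Therefore
\begin{equation}\label{eq:decay}
\E|\delta(t)|^2\le W^2\exp\Big(-\int_0^t\gamma(s)\dd s\Big).
\end{equation}

\noindent\textit{Step 2: the cost of steering.}
Define
$$\tau:=\inf\{t\ge0:\ |\nabla Z(t)|_\infty>L\ \text{ or }\ |\delta(t)|_\infty>N\}.$$
Let $\tilde Z$ coincide with $Z$ on $[0,\tau]$ and perform ordinary updates afterwards. Let $Y$ be the ordinary chain started from $Z(0)$, which is stationary. We bound the total variation distance $\kappa$ between the laws of the trajectories of $\tilde Z$ and $Y$ on $[0,t_*]$.

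Condition on $X(0)$, $Z(0)$, and the times $t_1<t_2<\cdots$ and sites $k_1,k_2,\dots$ of the rings. Each trajectory is then encoded by the finite sequence of values drawn at its updates. As $p\mapsto\Phi_p$ is injective, the first $i-1$ values drawn by $\tilde Z$ determine the first $i-1$ uniform variables. Hence they determine $X$ and $Z$ before time $t_i$, and whether $t_i\le\tau$. Given these values, the next one has the ordinary density if $t_i>\tau$, and has density $\rho_{b',c'}$ instead of $\rho_{b,c}$ if $t_i\le\tau$. In the latter case
$$|c-b|\le2L,\qquad|b'-b|,\,|c'-c|\le\gamma(t_i)N.$$
So Lemma \ref{lem:entropy} applies with $R=R(t_i)$, where $R(t):=2L$ for $t\le N^2$ and $R(t):=N$ for $t>N^2$.

By the chain rule, the relative entropy of two laws on sequences is the expected sum of the relative entropies of their successive conditional laws. Removing the conditioning can only decrease it, by convexity. With Pinsker's inequality $2\|\mu-\nu\|_{TV}^2\le H(\mu\,|\,\nu)$, this gives
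\begin{align*}
2\kappa^2&\le C\,\E\sum_{i:\,t_i\le t_*}R(t_i)^{2K}\gamma(t_i)^2\big[\delta_{k_i-1}(t_i-)^2+\delta_{k_i+1}(t_i-)^2\big]\\
&\le C\int_0^{t_*}R(t)^{2K}\gamma(t)^2\,\E|\delta(t)|^2\dd t\\
&\le CW^2\Big(L^{2K}\frac L{N^2}+N^{2K}e^{-L}\Big).
\end{align*}
The second line holds because each clock rings at rate one, and the third follows from \eqref{eq:decay} by splitting the integral at $N^2$. For $N$ large we conclude that
\begin{equation}\label{eq:kappa}
\kappa\le C(\log N)^{2K+1}\,W/N.
\end{equation}

\noindent\textit{Step 3: merging.}
Let $B:=\{x\in\Omega_N:\ |\nabla x|_\infty>L\}$. Given the clocks, $Y$ has law $\pi_N$ at time zero and after each update. By Lemma \ref{lem:eq}, the probability that it visits $B$ by time $t_*$ is thus at most $(1+Nt_*)\pi_N(B)\le1/N$ for $N$ large. If $\tau\le t_*$, then either $|\delta(0)|_\infty>N$ or $\tilde Z$ visits $B$ by time $t_*$. Hence
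$$\P(\tau\le t_*)\le\frac{W^2}{N^2}+\kappa+\frac1N.$$
By \eqref{eq:steer}, a ring at $k$ after time $N^2$ sets $\delta_k$ to zero for good. So if $\tau>t_*$ and every clock rings during $(N^2,t_*]$, then $X(t_*)=Z(t_*)=\tilde Z(t_*)$. Since the law of $\tilde Z(t_*)$ is within $\kappa$ of $\pi_N$, we obtain
$$\|P^\mu_{t_*}-\pi_N\|_{TV}\le\kappa+\P(\tau\le t_*)+Ne^{-N^2}\le2\kappa+\frac WN+\frac2N.$$
Together with \eqref{eq:kappa}, this proves the proposition. \qed

\begin{thebibliography}{ATW06}

\bibitem[AC23]{AC23}
\textsc{J.~M. Altschuler} and \textsc{S.~Chewi}.
Shifted composition I: Harnack and reverse transport inequalities.
arXiv:2311.14520.

\bibitem[ALZ24]{ALZ24}
\textsc{F.~Ascolani}, \textsc{H.~Lavenant}, and \textsc{G.~Zanella}.
Entropy contraction of the Gibbs sampler under log-concavity.
arXiv:2410.00858.

\bibitem[ATW06]{ATW06}
\textsc{M.~Arnaudon}, \textsc{A.~Thalmaier}, and \textsc{F.-Y. Wang}.
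Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below.
\emph{Bull. Sci. Math.} \textbf{130} (2006), 223--233.

\bibitem[Bob96]{Bob96}
\textsc{S.~Bobkov}.
Extremal properties of half-spaces for log-concave distributions.
\emph{Ann. Probab.} \textbf{24} (1996), 35--48.

\bibitem[CF25]{CF25}
\textsc{D.~Chafa\"i} and \textsc{M.~Fathi}.
On cutoff via rigidity for high dimensional curved diffusions.
\emph{C. R. Math.} \textbf{363} (2025), 1103--1121.

\bibitem[Che98]{Che98}
\textsc{M.-F. Chen}.
Trilogy of couplings and general formulas for lower bound of spectral gap.
In \emph{Probability towards 2000}, Lecture Notes in Statistics 128, Springer, 1998.

\bibitem[CLL20]{CLL20}
\textsc{P.~Caputo}, \textsc{C.~Labb\'e}, and \textsc{H.~Lacoin}.
Mixing time of the adjacent walk on the simplex.
\emph{Ann. Probab.} \textbf{48} (2020), 2449--2493.

\bibitem[CLL22]{CLL22}
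\textsc{P.~Caputo}, \textsc{C.~Labb\'e}, and \textsc{H.~Lacoin}.
Spectral gap and cutoff phenomenon for the Gibbs sampler of $\nabla\varphi$ interfaces with convex potential.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{58}, no.~2 (2022). arXiv:2007.10108.

\bibitem[Efr65]{Efr65}
\textsc{B.~Efron}.
Increasing properties of P\'olya frequency functions.
\emph{Ann. Math. Statist.} \textbf{36} (1965), 272--279.

\bibitem[FF98]{FF98}
\textsc{P.~A. Ferrari} and \textsc{L.~R.~G. Fontes}.
Fluctuations of a surface submitted to a random average process.
\emph{Electron. J. Probab.} \textbf{3} (1998), paper no.~6.

\bibitem[GG23]{GG23}
\textsc{S.~Ganguly} and \textsc{R.~Gheissari}.
Cutoff for the Glauber dynamics of the lattice free field.
\emph{Probab. Math. Phys.} \textbf{4} (2023), 433--475.

\bibitem[HSV14]{HSV14}
\textsc{M.~Hairer}, \textsc{A.~M. Stuart}, and \textsc{S.~J. Vollmer}.
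Spectral gaps for a Metropolis--Hastings algorithm in infinite dimensions.
\emph{Ann. Appl. Probab.} \textbf{24} (2014), 2455--2490.

\bibitem[Lac16]{Lac16}
\textsc{H.~Lacoin}.
Mixing time and cutoff for the adjacent transposition shuffle and the simple exclusion.
\emph{Ann. Probab.} \textbf{44} (2016), 1426--1487.

\bibitem[Ped26]{Ped26}
\textsc{F.~Pedrotti}.
Entropy-Wasserstein regularization, defective local concentration and a cutoff criterion beyond non-negative curvature.
arXiv:2601.13259.

\bibitem[Pet75]{Pet75}
\textsc{V.~V. Petrov}.
\emph{Sums of independent random variables}.
Springer, 1975.

\bibitem[PS25]{PS25}
\textsc{F.~Pedrotti} and \textsc{J.~Salez}.
A transport approach to the cutoff phenomenon.
arXiv:2509.08560.

\bibitem[PW13]{PW13}
\textsc{Y.~Peres} and \textsc{P.~Winkler}.
Can extra updates delay mixing?
\emph{Comm. Math. Phys.} \textbf{323} (2013), 1007--1016.

\bibitem[SW17]{SW17}
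\textsc{A.~Saumard} and \textsc{J.~A. Wellner}.
Efron's monotonicity property for measures on $\R^2$.
arXiv:1707.04472.

\bibitem[Wil04]{Wil04}
\textsc{D.~B. Wilson}.
Mixing times of lozenge tiling and card shuffling Markov chains.
\emph{Ann. Appl. Probab.} \textbf{14} (2004), 274--325.

\end{thebibliography}

\end{document}
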